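# The Kitson–Power rigidity conjecture in dimension three and for all non-even exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitson and Power conjectured that, for $1<p<\infty$ and $p\ne2$, a graph is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees. We prove this for $d=3$ and all $p$. In every dimension we prove it for all $p$ that are not even integers, and for all sufficiently large even $p$. We also determine the algebraic matroid of every Hadamard power of a linear space.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with arbitrarily oriented edges. For a vector $y$ indexed by $V$ and an edge $e=(u,v)$, write $y_e=y_u-y_v$. Given weights $w=(w_e^i)$, where $e\in E$ and $1\le i\le d$, define the linear map

$$R_G(w):(y^1,\dots,y^d)\longmapsto\Big(\sum_{i=1}^d w_e^i\,y_e^i\Big)_{e\in E}.$$

A placement of $G$ in $\ell_p^d$ is a tuple $x=(x^1,\dots,x^d)\in(\mathbb R^V)^d$. Throughout, $q=p-1$. The Jacobian of the $p$-th powers of the edge lengths is $pR_G(w)$, where

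$$w_e^i=\operatorname{sgn}(x_e^i)\,|x_e^i|^{q}. \tag{1}$$

The graph is *independent* in $\ell_p^d$ if this matrix has rank $|E|$ for some placement. It is *rigid* if the rank is $d(|V|-1)$ for some placement. For $p\neq 2$, this is equivalent to local rigidity at regular placements [DKN, §2].

A multigraph is *sparse* if every nonempty $U\subseteq V$ spans at most $d(|U|-1)$ edges. It is *tight* if, in addition, $|E|=d(|V|-1)$. Translations lie in the kernel of $R_G(w)$, so independent graphs are sparse.

**Conjecture** (Kitson–Power [KP], as formulated in [DKN]). Let $1<p<\infty$, $p\ne2$. Every sparse simple graph is independent in $\ell_p^d$.

### Previous results

The case $d=1$ is classical, and Kitson and Power [KP] proved the case $d=2$. For $d\ge3$, Dewar, Kitson and Nixon [DKN] found several operations that preserve independence. They proved the conjecture for:

- graphs with at most $2d$ vertices;
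- graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$;
- triangulations of the sphere and the projective plane, when $d=3$.

Sugiyama and Tanigawa [ST] record the conjecture as open. To my knowledge, it was not known for any pair $(d,p)$ with $d\ge3$.

### New results

**Theorem A.** Let $d\ge3$, $1<p<\infty$ and $p\ne2$. The conjecture holds in each of the following cases:

- (a) $p$ is not an integer;
- (b) $p$ is an odd integer;
- (c) $p$ is an even integer and $p>(d-1)(2d-3)$;
- (d) $d=3$.

In these cases, a graph is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.

This settles the three-dimensional problem. It does not settle the whole conjecture: for each $d\ge4$, the finitely many even $p$ with $4\le p\le(d-1)(2d-3)$ remain open.

The proof of (b) gives a second result. For a linear space $L\subseteq\mathbb C^E$, the Hadamard power $L^{\star d}$ is the closure of the set of coordinate-wise products of $d$ points of $L$. Let $L_F$ be the projection of $L$ to $\mathbb C^F$, and put $r(F)=\dim L_F$.

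**Theorem B.** Suppose $L$ lies in no coordinate hyperplane. A set $I\subseteq E$ is independent in the algebraic matroid of $L^{\star d}$ if and only if $|F|\le d\,r(F)-(d-1)$ for every nonempty $F\subseteq I$.

Bernstein [B] proved the analogous formula for products of two linear spaces and conjectured it for any number of factors. Antolini, Dewar and Tanigawa [ADT] verified his conjecture for generic factors and disproved it in general. Theorem B shows that it holds whenever the factors are equal.

### Method

Dey, Görlach and Kaihnsa [DGK] study the coordinate-wise power $X^{\circ r}$ of a variety through the translates of $X$ by coordinate-wise roots of unity. Up to sign, the weight vectors in (1) lie on the $q$-th coordinate-wise power of the cut space

$$L_G=\{(y_e)_{e\in E}:y\in\mathbb C^V\}.$$

In a similar spirit, we ask on which coordinate-wise translates of the weights a vanishing rigidity determinant must also vanish.

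For non-integer $p$, monodromy rescales each weight separately (§3). For odd $p$, only certain sign changes are available, and a weighted sum over them leads to a problem about logarithmic forms (§§4–5). For even $p$, the weights are polynomials, and we use linear independence of powers instead (§6).

Products, quotients and powers of vectors are taken coordinate-wise.

## 2. The rigidity determinant

By Nash-Williams' theorem [N], a multigraph is sparse if and only if it is a union of $d$ forests. Hence it is tight if and only if it is an edge-disjoint union of $d$ spanning trees. The last sentence of Theorem A therefore follows from the rest.

The sparse edge sets of $K_n$ are the independent sets of a matroid, the union of $d$ graphic matroids. For $n\ge2d$, the graph $K_n$ has $d$ edge-disjoint spanning trees. So every sparse simple graph is contained in a tight simple graph, and it suffices to treat tight graphs.

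For a tight multigraph $G$, delete the $d$ columns of $R_G(w)$ belonging to one root vertex. Let $\Delta_G(w)$ be the determinant of the resulting square matrix. Laplace expansion along the $d$ column blocks gives the standard formula

$$\Delta_G(w)=\sum_{(T_1,\dots,T_d)}\pm\prod_{i=1}^d\prod_{e\in T_i}w_e^i, \tag{2}$$

summed over the ordered partitions of $E$ into spanning trees. Distinct partitions give distinct monomials. Thus $\Delta_G$ is a nonzero polynomial of degree at most one in each variable. We must show that it does not vanish identically under the substitution (1).

## 3. Non-integer exponents

*Proof of Theorem A(a).* Let $G$ be tight and simple, and orient it acyclically. The placements with all $x_e^i>0$ form a nonempty open set, on which $w_e^i=(x_e^i)^q$.

Suppose $\Delta_G(w)$ vanishes on this set. Then all its analytic continuations vanish on the complement in $(\mathbb C^V)^d$ of the hyperplanes $\{x_e^i=0\}$.

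These hyperplanes are distinct because $G$ is simple. Continuation along a meridian of one of them multiplies the corresponding weight by $\kappa=\exp(2\pi\sqrt{-1}\,q)\ne1$ and fixes all other weights. Starting from one placement, we conclude that $\Delta_G$ vanishes on the grid

$$\prod_{e,i}\{w_e^i,\ \kappa w_e^i\}.$$

A polynomial of degree at most one in each variable that vanishes on such a grid is zero. This contradicts (2). ∎

## 4. Circuits of logarithmic Jacobians

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field. A complex point of an irreducible $\Bbbk$-variety is *generic over* $\Bbbk$ if it lies in no proper $\Bbbk$-subvariety. We use two standard facts about a dominant morphism of such varieties.

- It sends generic points to generic points, and its differential there is surjective.
- Every generic point of the target has a generic preimage. Indeed, all generic points are conjugate under $\operatorname{Aut}(\mathbb C/\Bbbk)$.

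Let $L\subseteq\mathbb C^E$ be a linear space in no coordinate hyperplane, and let $A\subseteq(\mathbb C^*)^E$ be an irreducible variety. Assume both are defined over $\Bbbk$. Fix a generic point $(\alpha^1,\dots,\alpha^d,z^1,\dots,z^d)$ of $A^d\times L^d$. For $F\subseteq E$, define

$$J_F:(L_F)^d\to\mathbb C^F,\qquad (y^1,\dots,y^d)\mapsto\Big(\sum_i\alpha_e^i\,y_e^i/z_e^i\Big)_{e\in F}.$$

Call $F$ *dependent* if $J_F$ is not surjective. This does not depend on the choice of generic point.

**Proposition 1.** Every minimal dependent set $C$ satisfies

$$|C|=d\,(r(C)-1)+\dim\operatorname{span}(\alpha^1|_C,\dots,\alpha^d|_C)+1.$$

The proof combines the tangency argument of Terracini's lemma with a residue argument familiar from the study of master functions of arrangements; compare [CDFV].

*Proof.* After projecting, we may assume $C=E$. Then $J=J_E$ has rank $|E|-1$. We will prove:

$$\text{every }y\in\ker J\text{ satisfies }y^i\in\mathbb Cz^i\text{ for all }i. \tag{3}$$

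Given (3), we have $\ker J=\{(c_iz^i)_i:\sum_i c_i\alpha^i=0\}$, and the formula follows from rank–nullity.

By minimality, the annihilator of the image of $J$ is spanned by a vector $\omega$ with no zero entry. Normalise it by $\omega_{e_0}=1$ for some fixed $e_0$, and put $\lambda^i=\omega\alpha^i$.

For a linear space $N\subseteq\mathbb C^E$, let $N^*=N\cap(\mathbb C^*)^E$. Call a point of $N^*$ *$\lambda$-critical on $N$* if the restriction to $N$ of the form $\sum_e\lambda_e\,dz_e/z_e$ vanishes at that point. By the definition of $\omega$, each $z^i$ is $\lambda^i$-critical on $L$.

**Step 1: a monomial map common to all $i$.** The entries of $\omega$ are rational functions over $\Bbbk$ of the generic point. They are invariant under permutations of the pairs $(\alpha^i,z^i)$. Hence the space

$$H=\{h\in\mathbb Q^E:\lambda^i\cdot h=0\}$$

does not depend on $i$.

Choose a basis $a_1,\dots,a_s$ of the lattice $\mathbb Z^E\cap H^\perp$, and define

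$$m:(\mathbb C^*)^E\to(\mathbb C^*)^s,\qquad m_l(z)=\prod_e z_e^{a_{l,e}}.$$

Each $\lambda^i$ is a complex linear combination of the $a_l$. So there is a translation-invariant one-form $\beta^i$ on the torus $(\mathbb C^*)^s$ with

$$\sum_e\lambda_e^i\,dz_e/z_e=m^*\beta^i. \tag{4}$$

Let $B$ be the Zariski closure of $m(L^*)$, and put $b^i=m(z^i)$. Let $\Bbbk'$ be the algebraic closure of $\Bbbk(\alpha^1,\dots,\alpha^d)$. Then $(b^1,\dots,b^d)$ is generic in $B^d$ over $\Bbbk'$. The differential of $m$ at $z^i$ maps $L$ onto $T_{b^i}B$, so

$$\beta^i\text{ vanishes on }T_{b^i}B. \tag{5}$$

**Step 2: a critical curve.** Suppose (3) fails, say $y\in\ker J$ and $y^1\notin\mathbb Cz^1$. Keep the $\alpha^i$ fixed. Near $(z^1,\dots,z^d)$, the holomorphic map

$$\Psi(\tilde z^1,\dots,\tilde z^d)=\sum_i\alpha^i\log\tilde z^i$$

on $L^d$ has constant rank $|E|-1$, because its differential $J$ has that rank at a generic point.

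By the constant rank theorem, its local image is a smooth hypersurface. The tangent space of this hypersurface at $\Psi(z^1,\dots,z^d)$ is $\omega^\perp$. Therefore $d\Psi$ has image $\omega^\perp$ at every point of the local fibre.

That fibre contains an arc with tangent vector $y$. The first component of the arc consists of $\lambda^1$-critical points and has tangent $y^1\notin\mathbb Cz^1$.

The $\lambda^1$-critical set is algebraic in $L^*$ and invariant under scaling. It therefore contains an irreducible algebraic curve $\Gamma$ through $z^1$ on which $z_{e_0}$ is constant.

Let $\widetilde\Gamma$ be the smooth projective model of $\Gamma$. The form $\sum_e\lambda_e^1\,dz_e/z_e$ is zero on $\widetilde\Gamma$. Taking residues gives

$$(\operatorname{ord}_Pz_e)_{e\in E}\in H\qquad\text{for every }P\in\widetilde\Gamma.$$

Thus the functions $m_l$ have no zeros or poles on $\widetilde\Gamma$. Consequently $m$ is constant on $\Gamma$, with value $b^1$.

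Some $z_e$ is nonconstant on $\Gamma$, whereas $z_{e_0}$ is constant. So we can choose $P$ at which the orders $\operatorname{ord}_Pz_e$ are not all equal. Let $F$ be the set of $e$ for which this order is largest. Then $\emptyset\ne F\subsetneq E$.

**Step 3: degenerating $L$.** Choose a linear section $\iota:L_F\to L$ of the projection. Regard $L_F$ as a subspace of $\mathbb C^E$ by extending by zero, and put

$$N=\{z\in L:z|_F=0\},\qquad L'=L_F\oplus N.$$

On $\widetilde\Gamma$, every coordinate of $\iota(z|_F)$ has order at least $\max_e\operatorname{ord}_Pz_e$ at $P$. Hence, as we approach $P$,

$$\iota(z|_F)/z\longrightarrow\mathbf 1_F, \tag{6}$$

the indicator vector of $F$.

Criticality gives $\lambda^1\cdot(\iota(z|_F)/z)=0$ on $\Gamma$. By (6), $\mathbf 1_F\in H$. So $m$ is unchanged when all coordinates in $F$ are multiplied by a common scalar.

We claim that $m(L'^*)$ has Zariski closure $B$. For $z\in\Gamma$, set

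$$z'=z|_F+\big(z-\iota(z|_F)\big)\in L'.$$

By (6), $z'/z\to\mathbf 1$ at $P$. Hence $z'\in L'^*$ near $P$, and $m(z')\to b^1$. So the closure of $m(L'^*)$ contains $b^1$. Being defined over $\Bbbk$, it contains $B$.

Conversely, let $f+n\in L'^*$, with $f\in L_F$ and $n\in N$. Then $\varepsilon\iota(f)+n\in L^*$ for small $\varepsilon\ne0$. Dividing its $F$-coordinates by $\varepsilon$ does not change $m$, so

$$m(f+n)=\lim_{\varepsilon\to0}m(\varepsilon\iota(f)+n)\in B.$$

This proves the claim.

**Step 4: a smaller dependent set.** By the claim, there is a point $(\hat z^1,\dots,\hat z^d)\in(L')^d$, generic over $\Bbbk'$, with $m(\hat z^i)=b^i$ for all $i$. By (4) and (5), $\hat z^i$ is $\lambda^i$-critical on $L'$. Since $L_F\subseteq L'$, we obtain

$$\sum_{e\in F}\omega_e\alpha_e^i\,f_e/\hat z_e^i=0\qquad\text{for all }f\in L_F\text{ and all }i.$$

Thus the nonzero vector $\omega|_F$ annihilates the image of $J_F$, formed at the generic point $(\alpha,\hat z|_F)$ of $A^d\times(L_F)^d$. So $F$ is dependent, contradicting minimality. This proves (3). ∎

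*Proof of Theorem B.* Take $A=\{\mathbf 1\}$. Up to row scaling, $J_E$ is the Jacobian of $(z^1,\dots,z^d)\mapsto z^1\cdots z^d$. It therefore represents the algebraic matroid of $L^{\star d}$.

For nonempty $F$, the kernel of $J_F$ contains all $(c_iz^i|_F)_i$ with $\sum c_i=0$. So independent sets satisfy the stated inequalities. A dependent set contains a minimal dependent set $C$, and Proposition 1 gives $|C|=d\,r(C)-d+2$, which violates them. ∎

## 5. Odd exponents

For an ordering $\pi=(\pi_1,\dots,\pi_n)$ of $V$, put

$$\psi_\pi(z)=\prod_{l=1}^{n-1}\frac1{z_{\pi_l}-z_{\pi_{l+1}}}.$$

Let $\epsilon_e(\pi)=1$ if the tail of $e$ precedes its head in $\pi$, and $\epsilon_e(\pi)=-1$ otherwise. The next lemma is a signed form of the tree case of Greene's identity [G]; see also [BF].

**Lemma 2.** For every oriented tree $T$ on $V$,

$$\sum_\pi\psi_\pi(z)\prod_{e\in T}\epsilon_e(\pi)=2^{n-1}\prod_{e\in T}\frac1{z_e}.$$

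*Proof.* The case $n=1$ is trivial. Let $v$ be a leaf with neighbour $u$. Reversing an edge changes the sign of both sides, so assume the leaf edge is $(v,u)$.

Fix an ordering of $V\setminus\{v\}$. Inserting $v$ between consecutive vertices $a,b$ multiplies $\psi$ by

$$\frac1{z_a-z_v}+\frac1{z_v-z_b}.$$

For insertion at either end, omit the term with the missing vertex.

Summed over the positions before $u$, these factors telescope to $1/(z_v-z_u)$. Over the positions after $u$, they telescope to $1/(z_u-z_v)$. The signed sum is $2/(z_v-z_u)$, and induction finishes the proof. ∎

*Proof of Theorem A(b).* Here $q\ge2$ is even. Suppose a tight simple graph $G$ is not independent.

Choose orderings $\pi^1,\dots,\pi^d$. On the open set where each $x^i$ decreases along $\pi^i$, the weights (1) equal $\epsilon_e(\pi^i)(x_e^i)^q$. Hence

$$\Delta_G\big(\epsilon_e(\pi^i)(x_e^i)^q\big)=0$$

as a polynomial in $x$.

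Multiply by $\prod_i\psi_{\pi^i}(z^i)$, where the $z^i$ are new vectors of variables, and sum over all tuples of orderings. By (2) and Lemma 2,

$$\Delta_G\big((x_e^i)^q/z_e^i\big)=0$$

identically in $x$ and $z$.

So $E$ is dependent in the sense of §4, with $L=L_G$ and $A=L_G^{\circ q}\cap(\mathbb C^*)^E$. Here $L_G^{\circ q}=\{x^q:x\in L_G\}$. Let $C$ be a minimal dependent set.

The polynomials $(x_u-x_v)^q$, for $uv\in C$, are linearly independent, since the monomial $x_u^{q-1}x_v$ occurs in only one of them. So the projection of $A$ spans $\mathbb C^C$, and $d$ generic points of it span a space of dimension $\min(d,|C|)$. Proposition 1 gives

$$|C|=d\,(r(C)-1)+\min(d,|C|)+1.$$

Since $r(C)\ge1$, this forces $|C|>d$ and $|C|=d\,r(C)+1$. But $C$ is a union of $d$ forests, each with at most $r(C)$ edges. This is a contradiction. ∎

## 6. Even exponents

For even $p$, the weights (1) are the polynomials $(x_e^i)^q$. Parts (c) and (d) of Theorem A follow from (a), (b) and the case $E_0=E$ of the next proposition.

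**Proposition 3.** Let $q$ be an integer. Suppose that $d\ge3$ and $q\ge(d-1)(2d-3)$, or that $d=3$ and $q\ge3$. Let $G$ be a tight multigraph, and let $E_0\subseteq E$ contain no two parallel edges. Give each $e\in E_0$ the weights $(x_e^i)^q$, where the $x_v^i$ are indeterminates. Give the other edges, called *free*, independent indeterminate weights. Then $\Delta_G\ne0$.

We first need a fact about powers.

**Lemma 4.** Let $\xi_1,\dots,\xi_N$ be indeterminates and put $f_a=(t-\xi_a)^q$. The following hold over any field containing $\mathbb Q(\xi_1,\dots,\xi_N)$.

1. If $N\le q+1$, the $f_a$ are linearly independent.
2. If $\binom N2\le q$, the products $f_af_b$ with $a<b$ are linearly independent modulo polynomials of degree at most $q$.

*Proof.* Part 1 follows from the Vandermonde determinant.

For part 2, we first show by induction on $N$ that the products are linearly independent. This is clear for $N\le2$. A relation has the form $g=f_N\sum_{a<N}c_af_a$, where $g$ lies in the span $U$ of the products with $a<b<N$.

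The Wronskian of these earlier products is a nonzero polynomial not involving $\xi_N$. So it is nonzero at $t=\xi_N$. Hence no nonzero element of $U$ vanishes at $\xi_N$ to order $\dim U$ or more. Since $q\ge\dim U$, we get $g=0$. Part 1 then shows that the relation is trivial.

The Wronskian of all the products is therefore a nonzero polynomial in the differences $t-\xi_a$. So it is nonzero at $t=0$. Thus the products are independent modulo $t^{\binom N2}$, and hence modulo $t^q$.

Now replace each $\xi_a$ by $1/\xi_a$ and apply $g(t)\mapsto t^{2q}g(1/t)$. This returns the same products up to nonzero scalars. It sends the coefficients of $1,\dots,t^{q-1}$ to those of $t^{2q},\dots,t^{q+1}$, which proves part 2. ∎

We prove Proposition 3 by induction on $|V|$, the case $|V|=1$ being trivial.

### 6.1 Removing a vertex

The average degree is less than $2d$, and every vertex meets each of the $d$ spanning trees. So some vertex $v$ has degree $d+j$ with $0\le j\le d-1$. Let $S$ be the set of edges at $v$. We may orient them away from $v$. Let $h(e)$ be the other end of $e\in S$.

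There is a decomposition into spanning trees in which every tree has degree at most two at $v$. To see this, choose a decomposition minimising the sum of the squares of these degrees. Suppose a tree $T$ has degree at least three at $v$. Then another tree $T'$ has a single edge $e'$ at $v$.

Choose $e\in T\cap S$ such that the component $X$ of $T-e$ not containing $v$ also avoids $h(e')$. The path in $T'$ from $v$ to $h(e)$ contains an edge $f$ entering $X$, and $f\notin S$. Exchanging $e$ and $f$ gives two spanning trees and lowers the sum of squares, a contradiction.

Let $P_1,\dots,P_j\subseteq S$ be the pairs of edges belonging to the trees of degree two at $v$. Call the remaining edges $e_{j+1},\dots,e_d$. Perform the usual splitting-off: delete $v$, and for each $P_l$ add a free edge $g_l$ joining the other ends of its two edges. The resulting multigraph $G'$ is tight, so $\Delta_{G'}\ne0$ by induction.

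Put $t_i=x_v^i$. For $e\in S\cap E_0$, put $\xi_e^i=x_{h(e)}^i$. For each free $e\in S$, specialise its weights to $(t_i-\xi_e^i)^q$, using new indeterminates $\xi_e^i$. It suffices to prove nonvanishing after this specialisation. The $\xi_e^i$ are distinct indeterminates, and the weight vectors on $S$ are now

$$a_i=\big((t_i-\xi_e^i)^q\big)_{e\in S}.$$

Let $K$ be the rational function field over $\mathbb Q$ in all the indeterminates for $G$ other than $t_1,\dots,t_d$. Fix a root different from $v$. Let $M$ be the $K$-space of vectors in $\ker R_{G-v}$ that vanish at the root. The rows of $R_{G-v}$ are independent because $\Delta_{G'}\ne0$. Hence $\dim M=j$.

Define linear maps on $M$ by

$$Y_i(y)=(y_{h(e)}^i)_{e\in S}\in K^S,\qquad \varphi_{l,i}(y)=y_{g_l}^i\in K.$$

Up to sign, $\varphi_{l,i}(y)$ is the difference of the two entries of $Y_i(y)$ on $P_l$.

**Symmetry.** A permutation $\sigma$ of $\{1,\dots,d\}$ acts on $K$ by permuting superscripts. It acts semilinearly on $M$ by $(\sigma y)^{\sigma(i)}=\sigma(y^i)$, and

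$$Y_{\sigma(i)}(\sigma y)=\sigma(Y_iy),\qquad \varphi_{l,\sigma(i)}(\sigma y)=\sigma(\varphi_{l,i}(y)). \tag{7}$$

**Claim.** The functionals $\varphi_{1,1},\dots,\varphi_{j,j}$ form a basis of the dual of $M$.

*Proof.* Call a colouring $c:\{1,\dots,j\}\to\{1,\dots,d\}$ *good* if the $\varphi_{l,c(l)}$ form a basis. Since $\Delta_{G'}\ne0$, the $j$ functionals $\sum_iw_{g_l}^i\varphi_{l,i}$ are independent. By multilinearity, a good colouring exists. By (7), permuting the colours preserves goodness. So it suffices to find an injective good colouring.

Choose a good $c$ using the largest possible number $m$ of colours. Suppose it has a colour class $Q$ with $|Q|\ge2$. Let $I$ be the set of colours not used outside $Q$. Then

$$|I|=d-m+1>j-m+1\ge|Q|.$$

For $a\in I$, recolour all of $Q$ with $a$. The resulting colouring $c_a$ is good. Fix $l_0\in Q$, and let $H_a$ be the hyperplane spanned by the $\varphi_{l,c_a(l)}$ with $l\ne l_0$.

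Then $\varphi_{l_0,a}\notin H_a$. For $b\in I\setminus\{a\}$ we have $\varphi_{l_0,b}\in H_a$, since otherwise there would be a good colouring with $m+1$ colours.

It follows that the $|I|$ functionals $\varphi_{l_0,a}$ are independent modulo the span of the $\varphi_{l,c(l)}$ with $l\notin Q$. That span has codimension $|Q|<|I|$, a contradiction. ∎

Let $\mu_1,\dots,\mu_j$ be the basis of $M$ dual to $\varphi_{1,1},\dots,\varphi_{j,j}$. For weight vectors $w^1,\dots,w^d$ on $S$, we have $\Delta_G\ne0$ exactly when the map

$$(s_1,\dots,s_d,y)\longmapsto\sum_iw^i\,(s_i\mathbf 1-Y_iy) \tag{8}$$

is injective. Here $s_i$ is the value at $v$ in coordinate $i$, and $y$ ranges over $M$, with scalars extended to contain the weights. Up to sign, the determinant of (8) is

$$D(w)=\det\Big[w^1,\dots,w^d,\ \sum_iw^iY_i\mu_1,\ \dots,\ \sum_iw^iY_i\mu_j\Big].$$

It remains to show that $D(a)\in K[t_1,\dots,t_d]$ is nonzero.

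### 6.2 The case $d+j\le q+1$ and $\binom{2j}2\le q$

These inequalities always hold when $d\geq 3$ and $q\ge(d-1)(2d-3)$. They also hold when $d=3$, $q\ge3$ and $j\le1$.

The determinant $D(w)$ is linear in each row, and it vanishes if some $w^i=0$. Therefore

$$D(w)=\sum c(S_1,\dots,S_d)\prod_i\prod_{e\in S_i}w_e^i,$$

summed over the ordered partitions of $S$ into nonempty sets, with coefficients in $K$.

The coefficient

$$c_0=c(P_1,\dots,P_j,\{e_{j+1}\},\dots,\{e_d\})$$

is the value of $D$ at the indicator vectors of these blocks. For those weights, a kernel vector of (8) has $\varphi_{l,l}(y)=0$ for all $l$. Hence $y=0$, and then every $s_i=0$. Thus $c_0\ne0$.

Substitute $w^i=a_i$. For each $i\le j$, discard all monomials whose exponent of $t_i$ is at most $q$. Only partitions with $|S_i|\ge2$ for all $i\le j$ can contribute to what remains. Since $|S|=d+j$, these have $|S_i|=2$ for $i\le j$ and $|S_i|=1$ for $i>j$.

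For each $i>j$, Lemma 4(1) gives a linear functional on $K[t_i]$ that selects the terms with $S_i=\{e_i\}$. In the remaining terms, $S_1,\dots,S_j$ are pairs in the $2j$-element set $P_1\cup\dots\cup P_j$. For each $i\le j$, Lemma 4(2) then gives a functional that selects $S_i=P_i$.

Together, these linear operations send $D(a)$ to $c_0$. Hence $D(a)\ne0$.

### 6.3 The remaining case: $d=3$, $j=2$, $q\ge3$

Now $W=K^S$ has dimension five. Write $\xi,\eta,\zeta$ for the three vectors $(\xi_e^i)_{e\in S}$, $i=1,2,3$. From here on, superscripts on $\xi,\eta,\zeta$ denote powers.

Let $R_i\subseteq W$ be the span of the coefficients of $a_i$ as a polynomial in $t_i$. For example, $R_3$ contains $\mathbf 1,\zeta,\zeta^2,\zeta^3$. Since all entries of $\xi,\eta,\zeta$ are independent indeterminates, both

$$\{\mathbf 1,\zeta,\zeta^2,\zeta^3,\eta\}\quad\text{and}\quad\{\mathbf 1,\xi,\eta,\eta^2,\zeta\} \tag{9}$$

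are bases of $W$. The same holds after permuting $\xi,\eta,\zeta$. In particular, $\dim R_i\ge4$ and $R_2+R_3=W$.

Use a bar for classes in $W/K\mathbf 1$. By (7), the three maps $\bar Y_i:M\to W/K\mathbf 1$ have equal rank. This rank is nonzero, because $\varphi_{1,1}$ factors through $\bar Y_1$.

**Rank two.** The coefficient of $t_1^{3q}$ in $D(a)$ is

$$\det[\mathbf 1,a_2,a_3,Y_1\mu_1,Y_1\mu_2].$$

The space $U=\operatorname{span}(\mathbf 1,Y_1\mu_1,Y_1\mu_2)$ has dimension three. The images of $R_2$ and $R_3$ in the plane $W/U$ are both nonzero, and together they span it. So $W/U$ has a basis with one vector from each image. The displayed coefficient is therefore nonzero.

**Rank one.** Now $\ker\bar Y_i=\ker\varphi_{i,i}$ for $i=1,2$. So $Y_1\mu_2$ and $Y_2\mu_1$ are multiples of $\mathbf 1$. Put $u=Y_1\mu_1$ and $u'=Y_2\mu_2$. Then $u$ is nonconstant on $P_1$, and $u'$ is nonconstant on $P_2$. Column operations give

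$$D(a)=\det[a_1,a_2,a_3,\ a_1u+a_3Y_3\mu_1,\ a_2u'+a_3Y_3\mu_2].$$

The monomials with exponent greater than $q$ in both $t_1$ and $t_2$ come only from

$$\pm(a_1\wedge a_1u)\wedge(a_2\wedge a_2u')\wedge a_3.$$

The coefficients of $t_1^{2q},t_1^{2q-1},t_1^{2q-2}$ in $a_1\wedge a_1u$ are

$$\begin{aligned}
\theta_0&=\mathbf 1\wedge u,\\
\theta_1&=-q\,(\xi\wedge u+\mathbf 1\wedge\xi u),\\
\theta_2&=\tbinom q2(\xi^2\wedge u+\mathbf 1\wedge\xi^2u)+q^2\,\xi\wedge\xi u.
\end{aligned}$$

They depend only on $\bar u$, and do so linearly. Define $\theta_0',\theta_1',\theta_2'$ in the same way from $\eta$ and $u'$.

Suppose $D(a)=0$. Since $2q-2>q$, we get

$$\theta_k\wedge\theta_l'\wedge\rho=0\qquad(0\le k,l\le2,\ \rho\in R_3). \tag{10}$$

We use the following observation.

> (∗) Suppose four vectors include $\xi$ or $\eta$, and their wedge product with every $\rho\in R_3$ is zero. Then they are linearly dependent.

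Otherwise their four-dimensional span would contain $R_3$ together with $\xi$ or $\eta$, contrary to (9).

*Suppose first that $\bar u,\bar u'$ are independent.* Apply (10) and (∗) to $\theta_0\wedge\theta_1'$ and $\theta_1\wedge\theta_0'$. We find that $\eta$ and $\xi$ lie in $\operatorname{span}(\mathbf 1,u,u')$. Hence

$$\operatorname{im}\bar Y_1\subseteq\operatorname{span}(\bar\xi,\bar\eta).$$

By (7), this image also lies in $\operatorname{span}(\bar\xi,\bar\zeta)$. It therefore equals $K\bar\xi$. By (7) again, $\operatorname{im}\bar Y_2=K\bar\eta$.

So we may take $u=\xi$ and $u'=\eta$ in (10). But then, by (9),

$$\theta_0\wedge\theta_2'\wedge\zeta=\Big(q^2-\tbinom q2\Big)\,\mathbf 1\wedge\xi\wedge\eta\wedge\eta^2\wedge\zeta\ne0,$$

a contradiction.

*Suppose instead that $\bar u,\bar u'$ are proportional.* Then $u$ is nonconstant on both $P_1$ and $P_2$, and we may take $u'=u$ in (10). Apply (∗) to $\theta_2\wedge\theta_0'$ and $\theta_0\wedge\theta_2'$. Each of the families $(\mathbf 1,u,\xi,\xi u)$ and $(\mathbf 1,u,\eta,\eta u)$ is dependent.

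The first dependence gives polynomials $f,g$ over $K$ of degree at most one, with $f\ne0$, such that

$$f(\xi_e)\,u_e=g(\xi_e)\qquad(e\in S).$$

If $g$ were a scalar multiple of $f$, then $u$ would be constant on four of the five edges. This is impossible, because any four edges of $S$ include $P_1$ or $P_2$. So $g/f$ is a Möbius transformation taking each $\xi_e$ to $u_e$.

Likewise, a Möbius transformation takes each $\eta_e$ to $u_e$. Thus $\xi$ and $\eta$ have the same cross-ratios, contradicting the algebraic independence of their entries.

Hence $D(a)\ne0$ in all cases. This completes the proofs of Proposition 3 and Theorem A. ∎
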